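\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\Sol}{\mathcal S}
\DeclareMathOperator{\core}{core}
\numberwithin{equation}{section}

\begin{document}
\title{Circuits of graphs and cores of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be the edge ideal of a graph in a localized polynomial ring over an infinite field, and let $\m$ be the maximal ideal. Fouli and Morey proved that $\core(I)=\m I$ for even cycles with whiskers. We determine all graphs for which this equality holds. Those with more than one circuit are obtained by adding whiskers to a graph $K_{1,1,r}$ or to one of eleven sporadic graphs. We also bound the core of any edge ideal by a product of ideals attached to circuits. The bound is an equality when the circuits of the graph are pairwise disjoint and nonadjacent. In particular, it gives the core of every edge ideal of second analytic deviation one.
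\end{abstract}
\maketitle

\section{Introduction}

Let $(R,\m)$ be a Noetherian local ring with infinite residue field and let $I$ be an ideal. An ideal $J\subset I$ is a \emph{reduction} of $I$ if $I^{r+1}=JI^r$ for some $r$ \cite{NR}, and $I$ is \emph{basic} if it has no proper reduction. The intersection of all reductions is the \emph{core} of $I$, introduced by Rees and Sally \cite{RS}.

Most known descriptions of the core require $I$ to be equimultiple or to have well-behaved residual intersections \cite{CPU01,CPU02,HT,PU}. Polini, Ulrich and Vitulli \cite{PUV} showed that the core of a zero-dimensional monomial ideal is the largest monomial ideal in a general reduction. Fouli, Monta\~no, Polini and Ulrich \cite{FMPU} extended this to monomial ideals satisfying residual conditions, and for other monomial ideals generated in one degree they conjectured a description of the graded core. Smith \cite{Sm} computed the core of certain strongly stable ideals of degree two, which are edge ideals of graphs with loops.

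For edge ideals of simple graphs the residual conditions fail already for the octagon \cite[Example 5.1]{FM}. The work closest to ours is that of Fouli and Morey. They proved that $\core(I)\subset\m I$ when the edge ideal $I$ is not basic, and that equality holds for an even cycle with whiskers \cite[Theorems 4.1 and 4.6]{FM}. They also showed that equality fails for a square with a pendant path of length two, and that general reductions do not determine the core of that ideal \cite[Example 4.8]{FM}. This leaves two questions: for which graphs is $\core(I)=\m I$, and what replaces this formula for other graphs?

We answer the first question completely. A \emph{circuit} of a graph $G$ is an even cycle, two odd cycles with exactly one common vertex, or two disjoint odd cycles joined by a path. Let $N[C]$ be the set of vertices on or adjacent to a circuit $C$, and call $C$ \emph{dominating} if $N[C]$ contains every vertex. We prove in Theorem~\ref{classification} that $\core(I)=\m I$ if and only if every circuit is dominating and either $G$ has exactly one circuit, or the $2$-core of $G$ is $K_{1,1,r}$ with $r\geq3$ or one of eleven graphs on at most eight vertices.

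For the second question, put $\n_C=(x_v: v\in N[C])$. We prove in Theorems~\ref{upper} and~\ref{formula} that
\[
\core(I)\subset I\,(I+\n_{C_1})\cdots(I+\n_{C_s})
\]
for any graph and any pairwise disjoint, nonadjacent circuits $C_1,\dots,C_s$ in it, with equality if there are no other circuits. The case $s=1$ gives $\core(I)=I^2+\n_CI$ for every edge ideal of second analytic deviation one. All of our results hold in every characteristic. We do not obtain a formula for the core of an arbitrary edge ideal.

Section~\ref{background} collects the facts about graphs that we need. Section~\ref{structure} translates the inclusion $\m I\subset\core(I)$ into a system of linear equations. The product formula is proved in Section~\ref{product} and the classification in Section~\ref{equality}.

\section{Background}\label{background}

Throughout, $k$ is an infinite field with algebraic closure $\bar k$, and $G$ is a finite simple graph with vertex set $V$ and edge set $E\neq\emptyset$. We write $n=|V|$ and $d_v$ for the degree of $v$. Let $P=k[x_v:v\in V]$, and let $(R,\m)$ be its localization at the ideal of the variables. For an edge $e=uv$ put $x_e=x_ux_v$. The edge ideal is $I=(x_e:e\in E)R$, and $I_d$ denotes the space of forms of degree $d$ in $I\cap P$. Since $\core(I)$ is invariant under scaling of the variables, it is a monomial ideal \cite[Remark 5.1]{CPU01}.

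The special fiber ring of $I$ is $k[x_e:e\in E]$, a quotient of $k[T]=k[T_e:e\in E]$. It defines the irreducible cone $X_G\subset\bar k^E$ which is the closure of the set of vectors $(\theta_u\theta_v)_{uv\in E}$, $\theta\in\bar k^V$. The analytic spread $\ell=\dim X_G$ is the rank of the exponent vectors of the $x_e$. We write $c(G)=|E|-\ell$ for the second analytic deviation. The ideal $I$ is basic exactly when $c(G)=0$. For connected $G$ we have $c(G)=|E|-n+1$ if $G$ is bipartite and $c(G)=|E|-n$ otherwise.

Villarreal \cite{Vill} showed that the circuits of $G$ are the minimal sets of edges with linearly dependent exponent vectors. Thus $c(G)=0$ if and only if $G$ has no circuit, and $c(G)=1$ if and only if it has exactly one. A circuit $C$ is traversed by a closed walk $v_0,v_1,\dots,v_{2r}=v_0$, in which a joining path is used twice. With $e_j=v_{j-1}v_j$, the hypersurface $X_C$ is defined by
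\[
f_C=T_{e_1}T_{e_3}\cdots T_{e_{2r-1}}-T_{e_2}T_{e_4}\cdots T_{e_{2r}},
\]
and the two terms are coprime.

\begin{remark}\label{facts}
Let $H$ be a subgraph of $G$. The first statement below follows from the parametrization, and the others follow from it by comparing dimensions.
\begin{enumerate}
\item[(a)] Restriction to $E(H)$ maps $X_G$ into $X_H$.
\item[(b)] If $c(H)=c(G)$, then $X_G=X_H\times\bar k^{E\setminus E(H)}$.
\item[(c)] If the circuits of $G$ are pairwise edge-disjoint, then $X_G$ is the common zero set of the $f_C$.
\end{enumerate}
\end{remark}

The \emph{$2$-core} of $G$ is the induced subgraph obtained by repeatedly deleting vertices of degree at most one. It contains every circuit. We also use the Tutte--Berge formula \cite{LP}: the largest size of a matching in a graph $\Gamma$ is
\[
\min_{U\subset V(\Gamma)}\Bigl(|U|+\sum_K\lfloor |K|/2\rfloor\Bigr),
\]
where $K$ runs over the vertex sets of the components of $\Gamma-U$.

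\section{The Structure of Reductions}\label{structure}

We identify $k^E$ with the dual of $I_2\cong I/\m I$ and write $w(e)$ for the coordinates of $w$. For an ideal $J\subset I$, let $J_0\subset I_2$ be its image in $I/\m I$, and let $W(J)\subset k^E$ be the annihilator of $J_0$. Call a subspace $W\subset k^E$ \emph{admissible} if $(W\otimes\bar k)\cap X_G=0$. By \cite{NR}, $J$ is a reduction if and only if the special fiber ring has finite length modulo $J_0$, that is, if and only if $W(J)$ is admissible. Admissible subspaces of dimension $c(G)$ exist because $k$ is infinite.

\begin{notation}
Let $\Sol(W)$ be the space of families $(p_u)_{u\in V}$ of vectors in $W$ such that
\begin{equation}\label{system}
p_u(vt)=p_t(uv)\qquad\text{for every path } u,v,t \text{ in } G.
\end{equation}
We call $G$ \emph{rigid} if $\Sol(W)=0$ for every admissible $W$.
\end{notation}

\begin{lemma}\label{rigid}
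The graph $G$ is rigid if and only if $\m I\subset\core(I)$. In this case $\dim_kI_3\leq n\ell$.
\end{lemma}

\begin{proof}
The only coincidences among the monomials $x_ux_e$ are $x_ux_{vt}=x_tx_{uv}$. Hence the rule $p_u(e)=\varphi(x_ux_e)$ identifies $\Sol(W(J))$ with the space of linear functionals $\varphi$ on $I_3/P_1J_0$.

If $G$ is rigid and $J$ is a reduction, then $I_3=P_1J_0$. Thus $\m I\subset\m J+\m^2I$, and $\m I=\m J$ by Nakayama's lemma. Taking $\dim_kJ_0=\ell$ gives the inequality. Conversely, an admissible $W$ equals $W(J)$ for a reduction $J$ generated by quadrics, and then $\m I\subset J$ gives $I_3=P_1J_0$.
\end{proof}

\begin{lemma}\label{hered}
\begin{enumerate}
\item[(a)] Induced subgraphs of rigid graphs are rigid.
\item[(b)] Every circuit of a rigid graph is dominating. In particular, a rigid graph with a circuit is connected.
\item[(c)] If every circuit of $G$ is dominating and $G$ has a rigid subgraph $H$ with $c(H)=c(G)$, then $G$ is rigid.
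\end{enumerate}
\end{lemma}

\begin{proof}
(a) An admissible subspace for a subgraph, extended by zero, is admissible for $G$ by Remark~\ref{facts}(a). If the subgraph is induced, then solutions of \eqref{system} also extend by zero.

(b) Suppose $u\notin N[C]$. Choose $w$ supported on $C$ with $f_C(w)\neq0$. Then $kw$ is admissible, and $p_u=w$, $p_v=0$ for $v\neq u$ is a nonzero solution.

(c) Let $W$ be admissible and $(p_u)\in\Sol(W)$. By Remark~\ref{facts}(b), $W$ restricts isomorphically to an admissible subspace for $H$. So $p_t=0$ for all $t\in V(H)$. Let $u\notin V(H)$, and let $Y$ be the set of its neighbors in $H$. By \eqref{system}, $p_u$ vanishes on the edges of $H$ that meet $Y$. Every circuit meets $Y$, so $X_{H-Y}$ is the whole space $\bar k^{E(H-Y)}$. Setting $\theta_y=0$ for $y\in Y$ shows that this space lies in $X_H$. Hence $p_u\in X_G$, and so $p_u=0$.
\end{proof}

Next we count equations. Let $\tau=\tau(G)$ be the number of triangles in $G$, let $c=c(G)$, and put
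\[
g_c(d)=\sum_{i=0}^{d-1}\min(i,c),\qquad \chi(G)=nc+\tau-\sum_{v\in V}g_c(d_v).
\]
Note that $g_c(d)=\binom d2-\binom{\max(d-c,0)}2$, and that $g_2(d)=2d-3$ for $d\geq2$.

\begin{lemma}\label{count}
If $G$ is rigid, $c\geq1$ and all degrees are at least two, then $\chi(G)\leq0$.
\end{lemma}

\begin{proof}
Let $\dim W=c$, and let $b_e\in W^*$ be the coordinate functions. Let $F_v\subset P_1$ be spanned by the variables of the neighbors of $v$. Then $\Sol(W)$ is dual to the cokernel of the map
\begin{equation}\label{map}
\bigoplus_{v\in V}{\textstyle\bigwedge^2}F_v\longrightarrow P_1\otimes W^*,\qquad
(x_u\wedge x_t)_v\mapsto x_u\otimes b_{vt}-x_t\otimes b_{uv}.
\end{equation}
Choose a subspace $Z_v$ of dimension $\max(d_v-c,0)$ in the kernel of $F_v\to W^*$, $x_u\mapsto b_{uv}$. The kernel of \eqref{map} contains each $\bigwedge^2Z_v$. For each triangle $uvt$ it also contains the element
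\[
(x_u\wedge x_t)_v+(x_t\wedge x_v)_u+(x_v\wedge x_u)_t.
\]
Since $\sum(d_v-2)=2(|E|-n)\leq2c$, every triangle has a vertex $v$ with $d_v\leq c+1$, and there $\bigwedge^2Z_v=0$. Looking at the summands of such vertices, we see that the triangle elements are linearly independent modulo $\bigoplus\bigwedge^2Z_v$. Thus \eqref{map} has rank at most $\sum g_c(d_v)-\tau$, and $\dim\Sol(W)\geq\chi(G)$. Now take $W$ admissible.
\end{proof}

\begin{lemma}\label{bip}
Let $V_1,V_2\subset V$ be disjoint, with $V_1$ independent in $G$. Let $H$ be the bipartite graph on $V_1\cup V_2$ formed by all edges between $V_1$ and $V_2$. Suppose that $H$ is connected, has no leaves and has $c(H)=2$. If $|V_2|\geq3$, then $G$ is not rigid.
\end{lemma}

\begin{proof}
Take an admissible plane $W\subset k^{E(H)}$ and set $p_u=0$ for $u\notin V_1$. The only nontrivial equations in \eqref{system} then come from paths $u,v,t$ in $H$ with $v\in V_2$. As in the previous proof, those at a vertex of degree $d$ in $H$ have rank at most $2d-3$. Since $|E(H)|=|V_1|+|V_2|+1$, we get
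\[
\dim\Sol(W)\geq2|V_1|-2|E(H)|+3|V_2|=|V_2|-2>0.\qedhere
\]
\end{proof}

\section{Cores of Edge Ideals of Graphs with Separated Circuits}\label{product}

We call circuits $C_1,\dots,C_s$ \emph{separated} if they are pairwise vertex-disjoint and no edge joins two of them. We begin with an upper bound that applies to every graph and strengthens \cite[Theorem 4.1]{FM}. The reductions constructed in its proof are usually not homogeneous.

\begin{theorem}\label{upper}
Let $G$ be any graph and let $C_1,\dots,C_s$ be separated circuits of $G$. Then $\core(I)\subset I\prod_{i=1}^s(I+\n_{C_i})$.
\end{theorem}

\begin{proof}
Let $x^\alpha\in I$ be a monomial outside the right hand side. It suffices to find a reduction that does not contain $x^\alpha$.

\emph{Step 1: a matching problem.} Let $\Gamma$ be the graph with $\alpha_v$ copies of each $v\in V$ and with further vertices $z_1,\dots,z_s$. Copies of adjacent vertices are adjacent, and $z_i$ is adjacent to all copies of vertices of $N[C_i]$. A matching with $s+1$ edges would place $x^\alpha$ in the right hand side. So the Tutte--Berge formula gives a set $U$ with $|U|+\sum_K\lfloor|K|/2\rfloor\leq s$.

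Discard each $C_i$ with $z_i\in U$, together with $z_i$. This preserves the inequality, so we may assume that $U$ contains no $z_i$. We still have $s\geq1$, because $\Gamma$ has an edge. Let $\mathcal K$ be the set of components of $\Gamma-U$, other than those consisting of a single copy of a vertex of $G$. Suppose that $K\in\mathcal K$ consists of $t_K$ copies of vertices of $G$ and $s_K$ of the $z_i$. Since $\sum s_K=s$, the inequality reads
\begin{equation}\label{TB}
|U|+\sum_{K\in\mathcal K}\Bigl\lfloor\frac{t_K-s_K}2\Bigr\rfloor\leq0.
\end{equation}
Let $K(i)$ be the component containing $z_i$. Every copy of a vertex of $N[C_i]$ lies in $U$ or in $K(i)$.

\emph{Step 2: a ring homomorphism.} Set
\begin{align*}
B&=k[g,y,y_K:K\in\mathcal K]/(y_K^2-g:K\in\mathcal K),\\
\Lambda&=k[\epsilon_1,\dots,\epsilon_s]/(\epsilon_1^2-\epsilon_1,\dots,\epsilon_s^2-\epsilon_s),\\
A&=B[y_{K(1)}\epsilon_1,\dots,y_{K(s)}\epsilon_s]\subset B\otimes_k\Lambda.
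\end{align*}
We grade these rings by $\deg g=2$, $\deg y=\deg y_K=1$ and $\deg\epsilon_i=0$. The ring $B$ is free over $k[g,y]$ on the squarefree monomials in the $y_K$, and $\Lambda$ is the ring of functions on $\{0,1\}^s$.

Choose general $\theta_v\in k^*$ for the vertices on the $C_i$, and put $\theta_v=1$ for all other vertices. Let $w_i=(\theta_u\theta_v-1)_{uv\in C_i}$. As polynomials in $\theta$, the entries of $w_i$ are pairwise nonassociate irreducibles. Hence $f_{C_i}(w_i)\neq0$ for our general choice. Define $\psi:P\to A$ by the first rule that applies:
\[
\psi(x_v)=\begin{cases}
y_{K(i)}\bigl(1+(\theta_v-1)\epsilon_i\bigr)&\text{if $v$ lies on $C_i$},\\
y_K&\text{if $v$ has a copy in $K\in\mathcal K$},\\
y&\text{if $v$ has a copy outside $U$},\\
g&\text{otherwise.}
\end{cases}
\]
The second rule is unambiguous because all copies of $v$ have the same neighbors.

Let $e=uv$ be an edge. If $v$ falls under the last rule, then $\psi(x_e)=g\,\psi(x_u)$. Suppose that neither end does. If $u$ lies on $C_i$, then separation shows that $v$ either lies on $C_i$, or lies on no $C_j$ and has a copy in $K(i)$. In both cases
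\begin{equation}\label{edge}
\psi(x_e)=g+(\theta_u\theta_v-1)\,g\epsilon_i.
\end{equation}
If neither end lies on any $C_i$, then both have copies in the same $K\in\mathcal K$, and $\psi(x_e)=g$.

\emph{Step 3: the reduction.} The all-ones vector $\mathbf 1$ lies in $X_{C_i}$, so $w_i$ is not a multiple of it. By \eqref{edge} there are therefore $q_0,\dots,q_s\in I_2$ with $\psi(q_0)=g$ and $\psi(q_i)=g\epsilon_i$ for $i\geq1$. For general $\lambda_1,\dots,\lambda_s\in k$ put
\[
\lambda=1+\sum_i\lambda_i\epsilon_i,\qquad J=\bigl(I\cap\psi^{-1}(g\lambda A)\bigr)R.
\]
We claim that $J$ is a reduction. Let $w\in(W(J)\otimes\bar k)\cap X_G$ and put $a_i=w(q_i)$. Then $a_0+\sum\lambda_ia_i=0$. If $v$ falls under the last rule, then $x_{uv}-q_0x_u\in J$, so $w(uv)=0$. By Step 2 the other coordinates of $w$ are linear combinations of $a_0,\dots,a_s$, and the restriction of $w$ to $C_i$ is $a_0\mathbf 1+a_iw_i$.

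Suppose $a_0\neq0$. Then $\rho_i=a_i/a_0$ is one of the finitely many roots of the nonzero polynomial $f_{C_i}(\mathbf 1+\rho w_i)$ in $\rho$, and $1+\sum\lambda_i\rho_i=0$. This is impossible for general $\lambda_i$. So $a_0=0$. Now $f_{C_i}(a_iw_i)=0$ gives $a_i=0$ for all $i$. Thus $w=0$, and the claim holds.

\emph{Step 4: $x^\alpha\notin J$.} Suppose that $x^\alpha\in J$. Then $\psi((1+h)x^\alpha)\in g\lambda A$ for some $h\in P$ without constant term. Taking the component of lowest degree gives $\psi(x^\alpha)\in g\lambda A$. Up to a unit of $\Lambda$, each copy in $K\in\mathcal K$ contributes $y_K$ to $\psi(x^\alpha)$. Every other copy outside $U$ contributes $y$, and each copy in $U$ contributes $g$, $y$ or some $y_K$. After multiplying by a monomial of $B$ we obtain
\begin{equation}\label{member}
\eta\lambda^{-1}\,g^{|U|}\,y^b\prod_Ky_K^{t_K}\in gA,
\end{equation}
where $b\geq0$ and $\eta$ is a unit of $\Lambda$ that does not depend on the $\lambda_i$.

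We compare coefficients of $\epsilon_1\cdots\epsilon_s$. The coefficient in $\eta\lambda^{-1}$ is
\[
\sum_{\xi\in\{0,1\}^s}\frac{(-1)^{s-|\xi|}\,\eta(\xi)}{1+\sum\lambda_i\xi_i}.
\]
As a function of the $\lambda_i$ it has a pole along $1+\sum\lambda_i=0$, so it is nonzero for general $\lambda_i$. On the other hand, the coefficient in any element of $A$ lies in $\prod_Ky_K^{s_K}B$. So \eqref{member} implies that the element $g^{|U|-1}y^b\prod_Ky_K^{t_K-s_K}$ of $B[g^{-1}]$ lies in $B$. This element is $g^Ny^b$ times a squarefree monomial in the $y_K$, where
\[
N=|U|-1+\sum_K\lfloor(t_K-s_K)/2\rfloor.
\]
By \eqref{TB} we have $N<0$, a contradiction.
\end{proof}

For the reverse inclusion we use tensor products of cyclic matrices like the one in \cite[Lemma 4.2]{FM}.

\begin{lemma}\label{tensor}
Let $C_1,\dots,C_s$ be all the circuits of $G$, and assume that they are pairwise edge-disjoint. Let $\p_i=(x_v:v\in V(C_i))$, and let $D_i=(x_e,x_{e'})$ for some consecutive edges $e,e'$ of the walk of $C_i$. For $\sigma\subset\{1,\dots,s\}$ put $\p_\sigma=\prod_{i\in\sigma}\p_i$. Then for every reduction $J$ of $I$,
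\[
\p_\sigma I=\p_\sigma\Bigl(J+\sum_{i\notin\sigma}D_i\Bigr).
\]
\end{lemma}

\begin{proof}
Let $S_i=k[T_e:e\in C_i]$. For $i\in\sigma$, write the walk of $C_i$ as in Section~\ref{background}. Let $L_i$ be the $S_i$-module with generators $\xi_j$, $j\in\mathbb Z/2r$, of degree zero and with relations $T_{e_{j+1}}\xi_{j-1}=T_{e_j}\xi_{j+1}$. The relation matrix splits according to the parity of $j$ into two cyclic blocks, each with determinant $\pm f_{C_i}$. For $i\notin\sigma$, let $L_i=S_i/(T_e,T_{e'})$, where $e,e'$ are the edges defining $D_i$. In both cases $L_i$ is Cohen--Macaulay, has a linear resolution, and is annihilated by $f_{C_i}$.

Let $L$ be the tensor product over $k$ of the $L_i$ and of the polynomial ring in the remaining $T_e$. This is a Cohen--Macaulay $k[T]$-module of regularity zero, and it is supported on $X_G$ by Remark~\ref{facts}(c). Regarded as a space of linear forms in $k[T]$, the space $J_0$ therefore contains a system of parameters for $L$. The quotient of $L$ by this regular sequence has finite length and regularity zero, so it vanishes in degree one. That is, the degree one part of $L$ is $J_0$ times the degree zero part.

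The substitution $T_e\mapsto x_e$, $\xi_j\mapsto x_{v_j}$ respects the relations of $L_i$ for $i\in\sigma$. It yields $\p_\sigma I\subset\p_\sigma(J_0R+\sum_{i\notin\sigma}D_i)$. Since $J_0\subset J+\m I$, Nakayama's lemma finishes the proof.
\end{proof}

\begin{theorem}\label{formula}
Let $C_1,\dots,C_s$ be all the circuits of $G$. If they are separated, then
\[
\core(I)=I\prod_{i=1}^s(I+\n_{C_i}).
\]
The inclusion $\supset$ holds as soon as the circuits are pairwise edge-disjoint.
\end{theorem}

\begin{proof}
By Theorem~\ref{upper} we need only prove the last assertion. Let $J$ be a reduction, and let each $\mu_i$ be either an edge monomial or a variable in $\n_{C_i}$. We can choose $D_i$ so that $\mu_iD_i\subset\p_iI$. Indeed, if $\mu_i\in I$, then any choice works. If $\mu_i=x_u$, then $u$ is adjacent to a vertex $v$ of $C_i$. We take two consecutive edges at $v$ and use $x_ux_{vt}=x_tx_{uv}$.

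We show by descending induction on $|\sigma|$ that $(\prod_{i\notin\sigma}\mu_i)\,\p_\sigma I\subset J$. By Lemma~\ref{tensor} the left hand side is contained in
\[
J+\sum_{i\notin\sigma}\Bigl(\prod_{j\notin\sigma\cup\{i\}}\mu_j\Bigr)\p_{\sigma\cup\{i\}}I.
\]
This gives both the initial case and the inductive step. For $\sigma=\emptyset$ we get $\mu_1\cdots\mu_sI\subset J$.
\end{proof}

\begin{corollary}\label{one}
If $I$ has second analytic deviation one and $C$ is the unique circuit of $G$, then $\core(I)=I^2+\n_CI$.
\end{corollary}

\begin{example}
Let $G$ be the square on $1,2,3,4$ with the additional edges $45$ and $56$, as in \cite[Example 4.8]{FM}. Then $\core(I)=(x_1,\dots,x_5)I$. If we also add the edge $67$, then $\core(I)=(x_1,\dots,x_5,x_6x_7)I$.
\end{example}

\section{The Graphs with $\core(I)=\m I$}\label{equality}

We first exhibit rigid graphs with more than one circuit. The \emph{book} $K_{1,1,r}$ consists of an edge $ab$, its \emph{spine}, and $r$ further vertices, its \emph{pages}, each adjacent to $a$ and $b$ only. It has $c=r-1$, and one checks that $\chi=0$ for $r\geq3$.

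\begin{proposition}\label{book}
Books are rigid.
\end{proposition}

\begin{proof}
Number the pages $1,\dots,r$. Remark~\ref{facts}(b), applied to $K_{2,r}$, shows that $w\in X_G$ if and only if the rows $(w(aj))_j$ and $(w(bj))_j$ are linearly dependent. Let $W$ be admissible and $(p_u)\in\Sol(W)$. The matrices $Q=(p_i(aj))$ and $Q'=(p_i(bj))$ are symmetric by \eqref{system}. For $\lambda\in\bar k^r$, the two rows of $\sum\lambda_ip_i$ are $Q\lambda$ and $Q'\lambda$. By admissibility, they are dependent only if both vanish.

Hence all the matrices $tQ+t'Q'$ with $(t,t')\neq0$ have the same kernel $Z$, and they induce nondegenerate forms on $\bar k^r/Z$. The determinant of the induced pencil is a binary form without nontrivial zeros, so it has degree zero. Thus $Q=Q'=0$. It follows that each $p_i$ lies in $X_G$ and is therefore zero. Now $p_a(bi)=p_i(ab)=0$ for all $i$, so $p_a\in X_G$ and $p_a=0$. Likewise $p_b=0$.
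\end{proof}

\begin{notation}\label{table}
The \emph{sporadic graphs} $G_1,\dots,G_{11}$ are the unions of the two even cycles $C$ and $C'$ below, each given by its sequence of vertices. Here $\kappa$ is the number of vertices of degree four. The edge sets $E_1,E_2$ and the last column are used in the next proof.
\[
\begin{array}{c|ll|ccc|ll|c}
&C&C'&n&\tau&\kappa&E_1&E_2&\deg X_G\\ \hline
G_1&1234&1243&4&4&0&14,23&13,24&4\\
G_2&1324&123564&6&2&0&14,23,56&13,24&6\\
G_3&1234&15634872&8&0&0&12,34,56,78&14,23&8\\
G_4&741325&741236&7&1&0&14,23,57&12,36,47&9-2\\
G_5&12345678&123765&8&0&0&18,23,45,67&12,37,56&12-4\\
G_6&1234&152364&6&2&0&15,23,46&12,34&6\\
G_7&5123&5234&5&3&1&12,35&25,34&4\\
G_8&6234&612345&6&2&1&16,23,45&26,34&6-1\\
G_9&7236&712345&7&1&1&12,34,57&27,36&6\\
G_{10}&1342&1526&6&2&2&13,24&15,26&4\\
G_{11}&123456&1748&8&0&2&12,34,56&17,48&6
\end{array}
\]
Each graph is connected and nonbipartite, has $n+2$ edges, has degrees between two and four, and satisfies $n+\tau=8$. Hence $c=2$ and $\chi=n+\tau-8=0$.
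\end{notation}

To prove rigidity we identify a determinant with the Chow form of $X_G$. This follows a familiar pattern for Chow forms; see \cite{GKZ,ES}.

\begin{proposition}\label{sporadic}
The sporadic graphs are rigid.
\end{proposition}

\begin{proof}
We may assume that $k=\bar k$.

\emph{Step 1: $\deg X_G=n-\kappa$.} We use a special case of the degree formula of Dickenstein and Sturmfels \cite[Corollary 2.2]{DS}, and we include the argument to cover all characteristics. Let $2r$ and $2r'$ be the lengths of $C$ and $C'$. The complete intersection $V(f_C,f_{C'})$ has degree $rr'$. Each cycle has an edge that is not on the other. Solving for these two variables shows that the part of the scheme in the torus is reduced and irreducible, so its closure is $X_G$.

Any other component has the form $V(T_e,T_{e'})$, where $e,e'$ are common edges whose positions have opposite parities on both cycles. Each such pair gives a component. It has multiplicity one, since the Jacobian of $f_C,f_{C'}$ with respect to $T_e,T_{e'}$ is a difference of distinct monomials in the other variables. Thus $\deg X_G$ is $rr'$ minus the number of such pairs. This is the last column of the table, and it equals $n-\kappa$ in every row.

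\emph{Step 2: $\Sol(W)=0$ for some plane $W$.} Let $W$ be spanned by the indicator vectors $\mathbf 1_{E_1}$ and $\mathbf 1_{E_2}$, and write a solution as $p_u=\alpha_u\mathbf 1_{E_1}+\beta_u\mathbf 1_{E_2}$. If there is a path $u,v,t$ with $uv\notin E_1\cup E_2$ and $vt\in E_1$, then $\alpha_u=0$. By inspection, this applies to every vertex except the initial vertices of the five paths
\[
47521,\ 74136\ \text{ in } G_4,\qquad 21873,\ 65437\ \text{ in } G_5,\qquad 34562\ \text{ in } G_8.
\]
The edges of each of these paths lie successively in $E_2$, in $E_1$, in neither set, and in $E_2$. If $u$ is its initial vertex and $t$ its middle vertex, then \eqref{system} gives $\alpha_u=\beta_t=0$. So $\alpha=0$. Finally, every vertex $u$ starts a path $u,v,t$ with $uv\notin E_2$ and $vt\in E_2$. Hence $\beta=0$.

\emph{Step 3: the determinant.} Let $\Omega$ be the set of planes $W$ in the Grassmannian for which $F_v\to W^*$ is surjective at each vertex $v$ of degree four. It is open, and its complement has codimension at least three. For such a vertex, $G-v$ is a tree, so a vector that vanishes on all edges at $v$ lies in $X_G$. Therefore $\Omega$ contains all admissible planes.

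We use the notation of the proof of Lemma~\ref{count}. Over $\Omega$, each vertex of degree four gives a line bundle $\bigwedge^2Z_v\cong\mathcal O(-1)$. Divide the source of \eqref{map} by the subbundle spanned by these $\kappa$ line bundles and the $\tau$ triangle elements. Since $\chi=0$, we obtain a map between vector bundles of rank $2n$. The source has determinant $\mathcal O(\kappa)$ and the target has determinant $\mathcal O(n)$. So the determinant of the map extends to a section $\Delta$ of $\mathcal O(n-\kappa)$ on the Grassmannian. On $\Omega$ it vanishes exactly where $\Sol(W)\neq0$. The condition $\Sol(W)=0$ is open, so $\Delta\neq0$ by Step 2.

The planes that meet $X_G$ nontrivially form the Chow hypersurface, which is irreducible of degree $\deg X_G$ \cite[Chapter 3]{GKZ}. A general such plane lies in $\Omega$ and contains a nonzero vector $w=(\theta_u\theta_v)$. Then $p_u=\theta_uw$ is a nonzero solution of \eqref{system}. Hence $\Delta$ vanishes on the Chow hypersurface, and by Step 1 it has no other zeros. Thus $\Sol(W)=0$ for all admissible planes. Every admissible subspace is contained in an admissible plane, so $G$ is rigid.
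\end{proof}

We now show that there are no further examples.

\begin{lemma}\label{two}
Let $G$ be rigid, with $c(G)=2$ and all degrees at least two. Then $G$ is $K_{1,1,3}$ or a sporadic graph.
\end{lemma}

\begin{proof}
The graph $G$ is connected by Lemma~\ref{hered}. Suppose first that it has a bipartite subgraph with more than one cycle, and let $H$ be a minimal one. Then $c(H)=2$ and all degrees in $H$ are at least two. If $H$ were disconnected, it would consist of two disjoint even cycles. These dominate each other, so at least four edges would join them, and $c(G)\geq4$. Hence $H$ is connected.

Since $c(G)=2$, at most one further edge of $G$ has both ends in $H$, and such an edge lies within one side of $H$. Let $V_2$ be that side, or the larger side if there is no such edge. By Lemma~\ref{bip} we have $|V_2|=2$. So $H=K_{2,3}$, the further edge is present, and $G$ contains $K_{1,1,3}$. Both graphs are connected and have two more edges than vertices, and $G$ has no leaves. Therefore $G=K_{1,1,3}$.

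Assume from now on that no bipartite subgraph has more than one cycle. Then $G$ is not bipartite, $|E|=n+2$, and Lemma~\ref{count} gives
\begin{equation}\label{eight}
n+\tau\leq8.
\end{equation}
The quantity $n-1+\tau$ is additive over blocks. It is at least $3$ for a cycle. It is at least $5$ for a nonbipartite theta graph, that is, a nonbipartite union of three internally disjoint paths with common ends. If $G$ were not $2$-connected, its blocks would include three cycles, or a cycle and a theta graph, contrary to \eqref{eight}. Thus $G$ is $2$-connected. Suppressing the vertices of degree two leaves a loopless multigraph with degrees $(4,4)$, $(4,3,3)$ or $(3,3,3,3)$. There are four possibilities.

\emph{Four parallel edges.} No three of the four paths have lengths of the same parity. By \eqref{eight} the lengths are $1,3,2,2$ or $3,3,2,2$. These give $G_{10}$ and $G_{11}$.

\emph{A square with two opposite edges doubled, or a triangle with two edges doubled.} The doubled edges give cycles $D$ and $D'$ of $G$. If both were even, their union would be bipartite. If only $D$ were even, then deleting a suitable one of the two paths of $D'$ would leave a bipartite theta graph. So both are odd. For the square, \eqref{eight} forces two triangles joined by two edges, which is $G_6$. For the triangle, $D$ and $D'$ share a vertex $v$ and are joined by a path avoiding $v$. If both are triangles, then \eqref{eight} allows the path to have length one or two, giving $G_7$ and $G_8$. Otherwise \eqref{eight} forces a triangle and a pentagon, joined by an edge that is not in a triangle with $v$. This is $G_9$.

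\emph{The graph $K_4$.} Its four triangles give four cycles of $G$, any two of which form a theta graph. So at most one of them is even. Their total length is even, and hence all four are odd. It follows that the edges of $K_4$ that become paths of even length meet each triangle in an even number of edges. They therefore form the empty set, a star with three edges, or a square. In the first case \eqref{eight} leaves only $K_4$, and $K_4$ with one edge or two opposite edges replaced by paths of length three. These are $G_1,G_2,G_3$. In the other two cases \eqref{eight} forces all paths to have length one or two, giving $G_4$ and $G_5$.
\end{proof}

\begin{proposition}\label{all}
Let $G$ be rigid, with $c(G)\geq2$ and all degrees at least two. Then $G$ is a book with at least three pages or a sporadic graph.
\end{proposition}

\begin{proof}
We use induction on $n$. Suppose first that all degrees are at least three. Each vertex is nonadjacent to at most $n-4$ others, so there are at most $\frac n3\binom{n-4}2$ independent triples. Hence
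\[
\dim_kI_3\geq2|E|+\binom n3-\frac n3\binom{n-4}2=2|E|+n(n-3)\geq n^2\geq n\ell.
\]
By Lemma~\ref{rigid} equality holds throughout. So $G$ is cubic and nonbipartite, and the vertices not adjacent to any given vertex form an independent set. The last condition says that $G$ is complete multipartite. Hence $G=K_4=G_1$.

By Lemma~\ref{two} we may now assume that $c(G)\geq3$ and that $G$ has a vertex of degree two. Choose a path with $j\geq1$ interior vertices, all of degree two, whose ends $u,v$ have degree at least three. We allow $u=v$, in which case $j\geq2$. Let $G'$ be obtained by deleting the interior vertices, and mark its invariants with a prime. In a linear relation among the exponent vectors of the edges, the coefficients along the path agree up to sign. So $c'\geq c(G)-1\geq2$.

By Lemma~\ref{hered}, $G'$ is rigid and connected. It can have a leaf only if $u=v$ is that leaf. But then a circuit of $G'$ would avoid $u$ and would not be dominating in $G$. So $G'$ has no leaves, and by induction it is a book or a sporadic graph. In particular, $G'$ is nonbipartite, $c(G)=c'+1$, $\chi(G')=0$, and the degrees in $G'$ are at most $c'+2$. Let $\kappa'$ be the number of vertices of $G'$ of degree $c'+2$.

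Replacing $c'$ by $c'+1$ increases the sum of the $g_{c'}(d'_t)$ by $\kappa'$. The new vertices add $j$ to this sum. The two new edges at $u$ and $v$ add some $\delta\leq2c'+2$, and for $u\neq v$ we have
\[
\delta=\min(d'_u,c'+1)+\min(d'_v,c'+1).
\]
Lemma~\ref{count} therefore gives
\[
0\geq\chi(G)=(n'-\kappa')+jc'-\delta+(\tau-\tau').
\]
Here $n'-\kappa'=c'+1$ for a book, and $n'-\kappa'\geq4$ for a sporadic graph. Consequently $j=1$. So $u\neq v$, and $\tau-\tau'$ is $1$ if $u,v$ are adjacent and $0$ otherwise.

If $G'$ is sporadic, the inequality forces $n'-\kappa'=4$ and $\delta=6$, with $u,v$ nonadjacent. Then $G'$ is $G_1$, $G_7$ or $G_{10}$, and $u,v$ have degree at least three in $G'$. But any two such vertices of these graphs are adjacent. Hence $G'$ is a book. If $u$ and $v$ are both pages, then $\chi(G)=2c'-3>0$. If exactly one is a page, then $\chi(G)=c'-1>0$. So $uv$ is the spine, and $G$ is a book.
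\end{proof}

\begin{theorem}\label{classification}
Let $I$ be the edge ideal of a graph $G$. Then $\core(I)=\m I$ if and only if every circuit of $G$ is dominating and one of the following holds:
\begin{enumerate}
\item[(a)] $G$ has exactly one circuit;
\item[(b)] the $2$-core of $G$ is $K_{1,1,r}$ for some $r\geq3$;
\item[(c)] the $2$-core of $G$ is one of the graphs $G_1,\dots,G_{11}$ of Notation~\ref{table}.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $\core(I)=\m I$. Then $I$ is not basic, so $c(G)\geq1$. By Lemmas~\ref{rigid} and~\ref{hered}, every circuit is dominating and the $2$-core is rigid. If $c(G)\geq2$, then Proposition~\ref{all} applies to the $2$-core and gives (b) or (c).

Conversely, in case (a) we have $\n_C=\m$, and Corollary~\ref{one} gives the equality. In cases (b) and (c), $G$ is rigid by Propositions~\ref{book} and~\ref{sporadic} and Lemma~\ref{hered}(c). Thus $\m I\subset\core(I)$. The reverse inclusion follows from Theorem~\ref{upper} with $s=1$.
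\end{proof}

\begin{remark}
The graphs in (b) and (c) with all circuits dominating are exactly those obtained from the listed $2$-core by attaching any number of whiskers at vertices that lie on every circuit. For a book these are the two ends of the spine. For $G_1=K_4$ all four vertices are allowed. The books show that the equality $\core(I)=\m I$ occurs with arbitrarily large second analytic deviation.
\end{remark}

\end{document}
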